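\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\SSS}{\mathcal S}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\tF}{\widetilde F}
\newcommand{\End}{\operatorname{End}}

\begin{document}

\title{Functions of Cocycles and the Logical Gates of Three-Dimensional Toric Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preview}

We determine every logical operation that a locality preserving unitary can perform on a three-dimensional toric code. The gauge group may be any finite group, abelian or not, and the code may be placed on any closed 3-manifold. The operations already constructed from group cohomology turn out to be the only ones.

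Fix a closed connected Riemannian 3-manifold $M$ and a finite group $G$. Let $T$ be a triangulation of $M$ whose simplices have diameter at most $r$, and put a copy of $\mathbb C[G]$ on each edge. The tensor product has a basis $\ket A$ indexed by the $G$-valued 1-cochains $A$. For
$$a\in H^1(M;G)=\operatorname{Hom}(\pi_1M,G)/G,$$
let $\ket a$ be the normalized sum of the $\ket A$ over the cocycles in the class $a$. These vectors span Kitaev's code $\CC$, [16].

A \emph{logical gate of range $r$} is a unitary $U$ with $U\CC=\CC$ such that conjugation by $U^{\pm1}$ enlarges the support of an operator by at most $r$. Constant depth circuits are the main examples, but $U$ need not be a circuit. We allow ancillas of any finite dimension.

For $\omega\in H^3(M\times BG;\R/\Z)$, write $\int\omega(a)$ for the value of $\omega$ on the graph of $a\colon M\to BG$.\footnote{If $M$ is not orientable, all cochains to be integrated, and all fundamental classes, are twisted by the orientation character of $M$.} Let $Z(G)$ be the center of $G$. Here is the main result.

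\noindent CLAIM 1.1(A): There is $r_0>0$, depending only on $M$ and $G$, such that for $r\le r_0$ the operators induced on $\CC$ by logical gates of range $r$ are exactly
\begin{equation}
\ket a\longmapsto \exp\Big(2\pi i\int\omega(a)\Big)\,\ket{\alpha(a)\,c},
\end{equation}
where $\alpha\in\operatorname{Aut}(G)$, $c\in H^1(M;Z(G))$ and $\omega\in H^3(M\times BG;\R/\Z)$.

For circuits of diagonal unitaries we obtain the corresponding result in all dimensions. Let $M$ have dimension $d$, and let $q\ge1$, with $G$ abelian if $q>1$. Put $\mathbb C[G]$ on each $q$-simplex of $T$ and define $\ket a$ for $a\in H^q(M;G)$ as before.

\noindent CLAIM 1.1(D): For sufficiently small $r$, consider the products of diagonal unitaries, each supported on a set of diameter at most $r$, that preserve this code. The operators they induce are exactly $\ket a\mapsto\exp(2\pi i\int\omega(a))\ket a$, with $\omega\in H^d(M\times K(G,q);\R/\Z)$.

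That these operators occur is known, and easy. The automorphism $\alpha$ and a central cocycle representing $c$ act one edge at a time. Represent $\omega$ by a simplicial cocycle. On each top simplex $\tau$, multiply by $\exp(\pm2\pi i\,\omega(\tau,A|_\tau))$ if $A|_\tau$ is a cocycle, and by 1 otherwise. On a global cocycle these factors multiply to the required phase. The content of both Claims is the converse.

Two consequences, proved in Chapter 6, show how restrictive (1.1) is. For any number of copies of the qubit toric code, on any closed 3-manifold, every logical gate is generated by $X$, CNOT, $Z$, $CZ$ and $CCZ$. For one copy on the 3-torus, every logical gate is a Pauli operator.

The problem of listing these gates goes back to Bravyi and K\"onig, [6]. They proved that for a topological stabilizer code in dimension $d$, the gates lie in level $d$ of the Clifford hierarchy. This does not say which gates of that level occur, and it does not apply to nonabelian $G$. Beverland et al., [4], obtained strong restrictions for general topological codes in dimension two. In higher dimensions, gates were constructed from group cohomology by Yoshida, [19], and from cohomology operations in [2], [8] and [14]. Ehara and Haruna, [12], classify diagonal logical gates by their level in the Clifford hierarchy.

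The closest earlier work on completeness in dimension three is that of Webster and Bartlett, [17]. They arrive at a list for stacks of toric codes by physical arguments about domain walls. The answer (1.1) is also what the field theory discussion in [2] leads one to expect. We know of no earlier proof that the list is complete, for any nontrivial $G$.

Our approach shares a point of view with the paper of Brumfiel and Morgan on quadratic functions, [9]. They study functions on \emph{cocycles}, rather than on cohomology classes, whose behavior is governed by local formulas. They then trade such a nonlinear function for a linear character of a group built from cochains, and identify the character by means of simplicial Eilenberg--MacLane spaces and Pontrjagin duality.

We treat the phase of an unknown gate in a loosely analogous way. We regard it as a function on cocycles, and realize it as the value of a character, namely the eigenvalue on the group of circuits that have a given product vector as an eigenvector. We then reduce the circuits one skeleton at a time. What remains is an element of the Pontrjagin dual of $H_3(M\times BG)$. The quadratic functions of [9] are themselves natural candidates for additional gates, and \S6.2 explains how they are excluded.

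Several ideas are borrowed. Truncating a circuit in order to lower the dimension is due to Else and Nayak, [13]. Claim 3.2 is a strictly local form of the triviality of invertible states in one dimension, compare [15], and its proof uses the swap construction of [1]. The algebras of slices in \S4.4 are those of Bravyi and Vyalyi, [7], and the conclusion drawn from them is a lattice analogue of Doplicher--Roberts reconstruction, [11]. Chapter 2 is a descent argument of the kind familiar from the study of anomalies, and simplicial models are put to related use in [18]. We prove the versions that we need.

\subsection{Organization of the Chapters}

Chapter 2 shows that a gauge invariant function of cocycles given by a local formula comes from a class $\omega$. This already proves Claim 1.1(D). Chapter 3 shows that, in dimension three, the eigenvalue of a locally defined family of circuits on a product vector has a local formula. Chapter 4 finds $\alpha$ and $c$, and replaces code vectors by product vectors without changing the phase. Chapter 5 assembles the proof of Claim 1.1(A). Chapter 6 contains consequences and examples.

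\subsection{Triangulations, Sites and Circuits}

The vertices of every triangulation are ordered. We call a 1-cochain a \emph{connection}, with $A(vu)=A(uv)^{-1}$, and a cocycle a \emph{flat} connection. A function $b$ on vertices acts by the gauge transformation $(b\cdot A)(uv)=b(u)A(uv)b(v)^{-1}$.

Paths can be pushed into the 1-skeleton of $T$, and discs into its 2-skeleton, by homotopies that move points at most $r$. So if $A$ is flat near a connected and simply connected region, then on any connected graph in that region it is \emph{pure gauge}, meaning $A(uv)=t(u)^{-1}t(v)$ for some function $t$.

For a smooth triangulation $L$, let $D_\sigma$ be the closed cell dual to a simplex $\sigma$. Thus $D_\sigma\cap D_\tau$ is $D_{\sigma\cup\tau}$ or is empty. Send each vertex $u$ of $T$ to a vertex $\varphi(u)=x$ of $L$ with $u\in D_x$. If $r$ is small, $\varphi$ is a simplicial approximation to the identity. For a cocycle $h$ on $L$ we write $\hat h=\varphi^*h$.

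A \emph{site} is a point of $M$ carrying a finite dimensional Hilbert space. Each edge of $T$ is a site, located at its midpoint. Any other site is an \emph{ancilla}, and has a preferred unit vector. In a code vector the ancillas are in their preferred vectors, and we usually omit them from the notation. An operator is \emph{supported} in $Y\subset M$ if it acts only on the sites in $Y$.

The code $\CC$ is the common fixed space of projections that we call \emph{constraints}. There is a flatness constraint for each triangle, a gauge invariance constraint for each vertex, and a constraint for each ancilla.

A \emph{circuit of depth $\ell$} is a product of $\ell$ layers, each of which is a product of mutually commuting unitaries called \emph{factors}. If the factors have supports of diameter at most $\epsilon$, the circuit has range at most $\ell\epsilon$.

\section{Local Functions of Cocycles}

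\subsection{Local and Cohomological Functions}

Let $d$, $q$ and $G$ be as in Claim 1.1(D), and fix a smooth triangulation $K$ of $M$. Let $B$ be the simplicial set whose $k$-simplices are the normalized cocycles $Z^q(\Delta^k;G)$. It is a $K(G,q)$, and a simplicial map to $B$ is the same as a cocycle. We omit $G$ from the notation for cocycles.

Call $f\colon Z^q(K)\to\R/\Z$ \emph{local} if $f(a)=\sum_\tau f_\tau(a|_\tau)$, where the sum is over the $d$-simplices.

\noindent CLAIM 2.1: If $f$ is local and $f(a)$ depends only on the cohomology class of $a$, then $f(a)=\int\omega(a)$ for some $\omega\in H^d(M\times B;\R/\Z)$.

In other words, $f$ is the restriction to graphs of a character of $H_d(M\times B)$.

\subsection{An Exact Sequence}

For a subcomplex $Y\subset K$, let $\GG(Y)$ be the function complex of maps from $Y$ to $B$, so that $\GG_k(Y)=Z^q(Y\times\Delta^k)$. Let $\Phi^0(Y)$ be the group of all functions $Z^q(Y)\to\R/\Z$. For $k\ge1$, let $\Phi^k(Y)$ consist of the functions $\GG_k(Y)\to\R/\Z$ that vanish on cocycles pulled back from $Y$. These groups form a subcomplex of the cochains of $\GG(Y)$, with coboundary $\delta$.

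Put
$$C^{i,k}=\bigoplus_{\dim\sigma=i}\Phi^k(\sigma).$$
A function on the cocycles of a face pulls back to a function on the cocycles of the whole simplex. So the simplicial coboundary of $K$ gives $d\colon C^{i,k}\to C^{i+1,k}$, which commutes with $\delta$. Summation over top simplices gives $\int\colon C^{d,k}\to\Phi^k(K)$.

\noindent CLAIM 2.2: For $k\ge1$ the following sequence is exact:
$$0\to C^{0,k}\to C^{1,k}\to\cdots\to C^{d,k}\xrightarrow{\ \int\ }\Phi^k(K).$$

We begin by choosing coordinates. If $q=1$, a cocycle on $Y\times\Delta^k$ is freely specified by its restriction to $Y\times0$ and its values on the edges $v\times[0,j]$. If $G$ is abelian, then
$$\GG_k(Y)=Z^q(Y)\times Z^q(Y\times\Delta^k,Y\times0).$$
Contracting $\Delta^k$ to 0 shows that the second factor is a natural retract of $C^{q-1}(Y\times\Delta^k,Y\times0)$. This cochain group is a product indexed by the simplices of $Y$. Exactness passes to retracts. In either case, then, we may assume that
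$$\GG_k(Y)=Z^q(Y)\times\prod_{\rho\subset Y}W_\rho,$$
with finite pointed sets $W_\rho$, and that $\Phi^k(Y)$ consists of the functions that vanish when the second coordinate is the base point.

A function on a finite product of pointed sets is uniquely a sum of terms indexed by sets $I$ of coordinates. The term $I$ depends only on those coordinates, and vanishes when any one of them is at its base point. Expand an element of $\Phi^k(\sigma)$ in this way in the coordinates $W_\rho$. Only nonempty $I$ occur.

Let $v$ be the first vertex occurring in a simplex of $I$. A cocycle on $\sigma$ is freely specified by its values on the $q$-faces containing $v$, so we can expand the term $I$ again in these coordinates. Group the resulting terms by the face $\rho$ spanned by all the coordinates involved. We get
$$\Phi^k(\sigma)=\bigoplus_{\emptyset\ne\rho\subset\sigma}\Phi^k_\rho,$$
compatibly with pullback from faces. The groups $\Phi^k_\rho$ remain independent in $\Phi^k(K)$. Indeed, the values of a global cocycle on the $q$-simplices containing $v$ can be prescribed freely, even by a coboundary.

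It follows that $C^{*,k}$ is the direct sum, over $\rho$, of the cochains with coefficients in $\Phi_\rho^k$ on the simplices that contain $\rho$. Such a complex computes the local cohomology of the manifold at the barycenter of $\rho$. This is $\Phi_\rho^k$ in degree $d$, detected by $\int$, and zero in all other degrees. Claim 2.2 follows.

\subsection{Descent}

Now we prove Claim 2.1. Write $f=\int\omega_0$ with $\omega_0\in C^{d,0}$. The two ends of a cocycle on $K\times\Delta^1$ are cohomologous, so $\int\delta\omega_0=\delta f=0$. By Claim 2.2, $\delta\omega_0=d\omega_1$ for some $\omega_1\in C^{d-1,1}$. Then $d\delta\omega_1=0$, and we continue, finding $\omega_j\in C^{d-j,j}$ with $d\omega_j=\delta\omega_{j-1}$. At the last step, injectivity gives $\delta\omega_d=0$. With suitable signs, the $\omega_j$ add up to a cocycle $\omega$ of the total complex.

This is a cellular cocycle on the space
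$$X=\coprod_\sigma\sigma\times\|\GG(\sigma)\|\big/\sim,$$
where $\|\cdot\|$ is the realization with one cell for every simplex, degenerate or not, and the gluing is by restriction to faces. Projection and evaluation define a map $X\to M\times|B|$. It is a homotopy equivalence over each closed simplex, and hence a homotopy equivalence.

A cocycle $a$ gives a cellular section $M\to X$, which over $\sigma$ is the vertex $a|_\sigma$ of $\GG(\sigma)$. Its image in $M\times|B|$ is the graph of $a$. The value of $\omega$ on this section is $(\int\omega_0)(a)=f(a)$. This proves Claim 2.1.

\subsection{Diagonal Circuits}

Claim 1.1(D) is now immediate. If $r$ is small, $\varphi\colon T\to K$ sends all the simplices seen by any one diagonal unitary into a single simplex of $K$. The phase of the product on $\ket{\hat a}$ is therefore a local function of $a\in Z^q(K)$. Since the product preserves the code, the phase depends only on the class of $a$. Apply Claim 2.1.

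\section{Eigenvalues of Circuits}

\subsection{Families of Circuits}

From now on $d=3$ and $q=1$. Let $\Sigma_k$ be the union of the dual cells of $K$ of dimension at most $k$.

A \emph{family of level $k$ and size $\epsilon$} assigns a circuit $W_a$ to each $a\in Z^1(K)$, subject to the following conditions. The factors are indexed independently of $a$. Each index comes with a layer, a set of sites of diameter at most $\epsilon$, and a simplex $\sigma$ of dimension at least $3-k$, called its \emph{label}. The set of sites lies within $\epsilon$ of $D_\sigma$. The factor acts only on these sites and depends only on $a|_\sigma$.

\noindent CLAIM 3.1: There is $\epsilon_0>0$, depending only on $M$ and $K$, with the following property. Suppose that $W_a$ is a family of level 2, depth 2 and size at most $\epsilon_0$. Suppose that $\Omega$ is a product vector and that $W_a\Omega=e^{2\pi if(a)}\Omega$ for all $a$. Then $f$ is local.

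In this Chapter, a quantity is \emph{small} if it has a bound that tends to zero with $\epsilon$ and otherwise depends only on $M$, $K$ and the depth. \emph{Near} means at small distance. By compactness, a point near two fixed closed sets is near their intersection. We say that a vector \emph{agrees with $\Omega$ outside $Y$} if it is the tensor product of a vector on the sites in $Y$ with the factors of $\Omega$ at the other sites.

\subsection{Vectors Concentrated near a Circle}

\noindent CLAIM 3.2: Let $Y$ be the boundary of a dual cell of dimension one or two. Let $V$ be a unitary of range at most $\epsilon$, and suppose that $\Psi=V\Omega$ agrees with $\Omega$ outside the $\epsilon$-neighborhood of $Y$. After adding ancillas, we have $\Psi=V'\Omega$ for a circuit $V'$ of depth two whose factors have small supports near $Y$.

If $Y$ consists of two points, the expectation in $V\Omega$ of a product of operators near the two points is the product of their expectations. So $\Psi$ is a tensor product, and one factor at each point prepares it. Assume now that $Y$ is a circle.

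Step 1: We first treat a doubled vector. Write $\Psi=N\Omega$, where $N$ is any unitary supported within $\epsilon$ of $Y$. Then
$$\Psi'=V^{-1}\Omega=(V^{-1}N^{-1}V)\Omega$$
agrees with $\Omega$ outside the $2\epsilon$-neighborhood of $Y$. Take two copies of every site, and let $\operatorname{sw}_s$ exchange the copies of $s$. With the product taken over the sites within $2\epsilon$ of $Y$, we have
\begin{equation}
\Psi\otimes\Psi'=\prod_s\big((V\otimes1)\operatorname{sw}_s(V^{-1}\otimes1)\big)(\Omega\otimes\Omega).
\end{equation}
The factors in (3.1) commute and have small supports within $3\epsilon$ of $Y$.

Assign each site within $3\epsilon$ of $Y$ to a nearest point of $Y$. The support of each factor is then assigned to a short arc. Cut $Y$ into at least three intervals, still small, but more than three times as long as these arcs. Let $H_i$ be the Hilbert space of the sites assigned to interval $i$, with $i$ read cyclically.

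Say that a vector in $\bigotimes H_i$ has \emph{bond form} if it equals $\bigotimes\psi_i$, with $\psi_i\in R_i\otimes L_{i+1}$, for some isometric embeddings $L_i\otimes R_i\subset H_i$. We may take each $\psi_i$ to have full rank on both sides. In (3.1), apply first the factors that straddle a cut. Factors at different cuts have disjoint supports, and every remaining factor acts within one interval. So $\Psi\otimes\Psi'$ has bond form for the doubled spaces.

Step 2: We show that $\Psi$ itself has bond form. For any vector $\Theta$, let $S_i\subset H_i$ be the smallest subspace with $\Theta\in S_i\otimes\bigotimes_{j\ne i}H_j$. The map $O\mapsto O\Theta$ is injective on $\End(S_i)$. Define
\begin{align*}
\mathcal L_i(\Theta)&=\{O\in\End(S_i):O\Theta\in\End(S_{i-1})\Theta\},\\
\mathcal R_i(\Theta)&=\{O\in\End(S_i):O\Theta\in\End(S_{i+1})\Theta\}.
\end{align*}
These two spaces commute. Indeed, if $O\Theta=O'\Theta$ and $P\Theta=P'\Theta$, with $O'$ on interval $i-1$ and $P'$ on interval $i+1$, then $OP\Theta=P'O'\Theta=PO\Theta$.

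For a vector in bond form, full rank gives $\End(L_i)\subset\mathcal L_i$ and $\End(R_i)\subset\mathcal R_i$. Since the two spaces commute, both inclusions are equalities.

Intersections of subspaces are compatible with tensor products, so
$$\mathcal L_i(\Psi\otimes\Psi')=\mathcal L_i(\Psi)\otimes\mathcal L_i(\Psi'),$$
and likewise for $\mathcal R_i$. All these spaces contain 1. Therefore
$$\mathcal L_i(\Psi)=\{O:O\otimes1\in\mathcal L_i(\Psi\otimes\Psi')\}$$
is a $*$-algebra, and so is $\mathcal R_i(\Psi)$. Their products span $\End(S_i)$, because the corresponding statement holds for $\Psi\otimes\Psi'$. Hence, for the vector $\Psi$, we have $S_i=L_i\otimes R_i$ with $\mathcal L_i=\End(L_i)$ and $\mathcal R_i=\End(R_i)$.

By the definitions, $\End(R_i)\Psi=\End(L_{i+1})\Psi$. This subspace is invariant under both algebras, so it has the form $R_i\otimes L_{i+1}\otimes E$. By injectivity its dimension is $(\dim R_i)^2=(\dim L_{i+1})^2$. Thus $\dim E=1$, and $\Psi$ splits off a factor $\psi_i\in R_i\otimes L_{i+1}$. This holds for every $i$, so $\Psi$ has bond form.

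Step 3: Add ancillas $L_i$ and $R_i$ near interval $i$. The first layer of $V'$ prepares the vectors $\psi_i$ on these ancillas. The second layer moves the contents of $L_i\otimes R_i$ into $S_i\subset H_i$ and resets the ancillas. This is an isometry between two subspaces, and so it extends to a unitary near interval $i$. Any overall phase can be put into one factor. Claim 3.2 is proved.

\subsection{Lowering the Level}

Let $W_a$ be a family of level $k\in\{1,2\}$, depth $\ell$ and size $\epsilon$, with $W_a\Omega=e^{2\pi if(a)}\Omega$. We construct a family of level $k-1$, depth $\ell+2$ and small size, with the same eigenvalues.

Choose a small $\eta\ge\epsilon$ such that any point within $\epsilon$ of two different $k$-dimensional dual cells is within $\eta$ of $\Sigma_{k-1}$. Number the layers in the order in which they act. Call a factor in layer $j$ \emph{inner} if its sites are farther than $\eta+j\epsilon$ from $\Sigma_{k-1}$, and \emph{outer} otherwise. An inner factor is disjoint from all the outer factors of earlier layers. So
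$$W_a=W_a^{\rm out}\,W_a^{\rm in}.$$
The label of an inner factor has dimension exactly $3-k$, and inner factors with different labels act on disjoint sets of sites. Thus
$$W_a^{\rm in}=\bigotimes_{\dim\sigma=3-k}V_\sigma(a|_\sigma).$$

The vector $W_a^{\rm in}\Omega$ is a multiple of $(W_a^{\rm out})^{-1}\Omega$, so it agrees with $\Omega$ outside a small neighborhood of $\Sigma_{k-1}$. It follows that $V_\sigma(a|_\sigma)\Omega$ agrees with $\Omega$ outside a small neighborhood of $D_\sigma\cap\Sigma_{k-1}=\partial D_\sigma$.

Apply Claim 3.2, on the sites belonging to $\sigma$, for each of the finitely many values of $a|_\sigma$. Use separate ancillas and separate indices for the different values, and let a factor be the identity when its value does not occur. We obtain circuits $V'_\sigma(a|_\sigma)$, and
$$W'_a=W_a^{\rm out}\bigotimes_\sigma V'_\sigma(a|_\sigma)$$
satisfies $W'_a\Omega=W_a\Omega$.

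Every factor of $W'_a$ is near $\Sigma_{k-1}$. If it belongs to a simplex $\sigma$ of dimension $3-k$, it is therefore near $\partial D_\sigma$, and so near $D_\tau$ for some $\tau$ properly containing $\sigma$. Give it the label $\tau$. Now $W'_a$ has level $k-1$.

Two applications of this construction reduce Claim 3.1 to a family of level 0 and small size. The factors of such a family cluster near the barycenters of the tetrahedra, so $W_a=\bigotimes_\tau W_\tau(a|_\tau)$. Since $\Omega$ is a product vector, it is an eigenvector of each $W_\tau(a|_\tau)$. The eigenvalues give the functions $f_\tau$, and Claim 3.1 is proved.

\section{From Code Vectors to Product Vectors}

Code vectors are highly entangled, so Chapter 3 does not apply to them directly. We remove this difficulty by fixing the gauge at a dense set of points.

\noindent CLAIM 4.1: Given $\epsilon>0$, there are a smooth triangulation $L$, with simplices of diameter less than $\epsilon$, and a number $r_1>0$, with the following property. If $r\le r_1$ and $U$ is a logical gate of range $r$, then
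$$U\ket a=\lambda(a)\ket{\alpha(a)c}$$
for some $\alpha\in\operatorname{Aut}(G)$, $c\in H^1(M;Z(G))$ and phases $\lambda(a)$. Moreover, after adding ancillas, there are a product vector $\Omega$ of the ancillas and a unitary $V$ of range at most $20\epsilon$ such that
\begin{equation}
V(\ket{\hat h}\otimes\Omega)=\lambda([h])\,\ket{\hat h}\otimes\Omega\qquad\text{for all }h\in Z^1(L).
\end{equation}

Note that $\ket{\hat h}$ is a single basis vector, and in particular a product vector.

\subsection{Frames and Holonomies}

We make the following choices in order. Take $L$ to be a barycentric subdivision, so that every vertex has at least five neighbors. For each edge $e=xy$, choose a closed ball neighborhood $N(e)$, with connected complement, that meets no dual 3-cell except $D_x$ and $D_y$. Choose $\delta<\epsilon$ so small that three conditions hold.
\begin{itemize}
\item Each metric ball $B(x,10\delta)$ is smoothly embedded and lies inside $D_x$.
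\item Along an edge out of $x$, the distance from $x$ increases until the edge leaves this ball, and the edge does not return to it.
\item The $10\delta$-neighborhood of each edge $e$ lies inside $N(e)$.
\end{itemize}
Let $L'$ be the image of $L$ under a diffeomorphism that moves points less than $\delta$, chosen so that the two 1-skeleta are disjoint. Primes denote the corresponding objects for $L'$. Choose $\rho<\delta/3$ so that the balls $B(x',3\rho)$ miss the 1-skeleton of $L$. None of these choices involves $T$ or $U$. Finally, take $r$ very small compared with all of them.

For each vertex $x$ of $L$, choose a vertex $\hat x$ of $T$ within $r$ of $x$, and call it a \emph{frame}. Push each edge $e$ of $L$ to an edge path $\hat e$ between frames. Every flat connection is uniquely $b\cdot\hat h$, with $h\in Z^1(L)$ and $b=1$ at the frames. Its holonomy along $\hat e$ is $h(e)$.

Let $\ket h_L$ be the normalized sum of the vectors $\ket{b\cdot\hat h}$ over all such $b$. The span $\HH_L$ of these vectors is the space that satisfies all constraints except gauge invariance at the frames. It contains $\CC$.

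Let $F_g(e)$ be the projection onto the connections with holonomy $g$ along $\hat e$. On flat connections, for each triangle $xyz$,
\begin{equation}
F_g(xz)=\sum_{g_1g_2=g}F_{g_1}(xy)F_{g_2}(yz).
\end{equation}
Put $F_h=\prod_eF_{h(e)}(e)$. Then $F_h\ket{[h]}$ is a positive multiple of $\ket h_L$. In the same way, using the same $\hat h$ but frames $\hat x'$ and paths $\hat e'$, define $\ket h_{L'}$, $\HH_{L'}$ and $F'_g(e)$.

We will need one fact about expectations.

\noindent CLAIM 4.2: If $O$ is supported within $3\delta$ of $e$, its expectation in $\ket h_L$ depends only on $h(e)$.

The expectation is a fixed multiple of $\sum_{b,b'}\langle b\cdot\hat h|O\ket{b'\cdot\hat h}$. In a nonzero term, the two connections agree outside the support of $O$. Every vertex outside $N(e)$ can be joined to a frame by a path that avoids this support, so $b=b'$ at all such vertices. For such a pair $b,b'$, the term depends only on the values of $\hat h$ on the edges that meet $N(e)$. These values are determined by $h(e)$.

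\subsection{Moving Excitations into Ancillas}

Let $\EE$ be the space of vectors that satisfy all constraints, except possibly gauge invariance at the frames $\hat x$ and the constraints supported inside the balls $B(x',\rho/2)$.

\noindent CLAIM 4.3: There are ancillas $\KK_x$ at the points $x'$, with preferred vectors $\ket1$, and unitaries $J_x$ supported in $B(x,2\delta)$ that commute with every $F_g(e)$, such that the following holds. Put $J=\prod J_x$ and $\KK=\bigotimes\KK_x$. Then $J$ maps $\EE\otimes\ket1$ into $\HH_L\otimes\KK$. Moreover, there is a product vector $k=\bigotimes k_x$ with
$$J(\psi\otimes\ket1)=\psi\otimes k\qquad\text{for all }\psi\in\HH_L.$$

Fix $x$. Call a vertex of $T$ \emph{inner} if it is within $\rho$ of $x'$, and call an edge inner if it has an inner endpoint. Let $\KK_x$ have a basis indexed by the connections on the inner edges, with $\ket1$ the trivial one. If the original system has ancillas in $B(x',\rho)$, we include fresh copies of them in $\KK_x$, and $J_x$ exchanges them with these copies.

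The region $B(x,2\delta)-B(x',2\rho/3)$ is connected and simply connected. Choose a connected graph $\Gamma$ of edges in this region, containing $\hat x$ and all edges within $3r$ of $\partial B(x',\rho)$. Any connection $A$ occurring in a vector of $\EE$ is pure gauge on $\Gamma$. Write $A(uv)=t(u)^{-1}t(v)$ there, with $t(\hat x)=1$.

For a $G$-valued function $s$ on the inner vertices, let $t_s$ equal $s$ on the inner vertices and $t$ on the other vertices of $\Gamma$. Let $A_s$ equal $t_s(u)^{-1}t_s(v)$ on the inner edges and equal $A$ elsewhere. On the inner edges, put
$$A^\circ(uv)=t_1(u)A(uv)t_1(v)^{-1},$$
where $t_1$ corresponds to the constant function $s=1$. With $n$ the number of inner vertices, define
\begin{equation}
J_x(\ket A\otimes\ket1)=|G|^{-n/2}\sum_s\ket{A_s}\otimes\ket{A^\circ}.
\end{equation}

From $A_s$ we recover $t_s$, and then from $A^\circ$ we recover $A$. So (4.3) is an isometry. It changes no edges except inner ones. Extending it separately for each value of the other edges in $B(x,2\delta)$, we get a unitary that commutes with all the $F_g(e)$.

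The connection $A_s$ is flat near $x'$, and the sum over $s$ gives gauge invariance at the inner vertices. A gauge transformation at any other vertex $u\ne\hat x$ can change $t$ only at $u$. It leaves $A^\circ$ unchanged and commutes with (4.3). So $J$ maps $\EE\otimes\ket1$ into $\HH_L\otimes\KK$.

Finally, a flat connection $A$ equals $A_s$ for exactly one $s$, and then $A^\circ$ depends only on $s$. In a vector $\psi\in\HH_L$, all the $A_s$ have the same coefficient. The last assertion follows, with $k_x$ the normalized sum of these vectors $\ket{A^\circ}$.

\subsection{The Transported Holonomies}

Put
$$U_1=J(U^{-1}\otimes1),\qquad\tF_g(e)=U_1F'_g(e)U_1^{-1},\qquad\ket{h,k}=\ket h_L\otimes k.$$
The projections $\tF$ commute with one another. They commute with the projections $F$, because the two 1-skeleta are disjoint and $J$ commutes with the $F$. Also $\tF_g(e)$ is supported within $3\delta$ of $e$. In particular it commutes with all operators on $\KK_z$ for $z\notin e$.

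\noindent CLAIM 4.4: If $\Pi$ is any product of projections $\tF$, then $\Pi\ket{h,k}\in\HH_L\otimes\KK$. On all such vectors the $\tF$ satisfy the relations (4.2).

The vector $\ket{h,k}$ is a multiple of $F_hU_1(\psi\otimes\ket1)$, where $\psi=U\ket{[h]}\in\CC$. So $\Pi\ket{h,k}$ is a multiple of $F_hJ(U^{-1}\xi\otimes\ket1)$, for some $\xi\in\HH_{L'}$. This gives the relations, and by Claim 4.3 it remains to show that $U^{-1}\xi\in\EE$.

Consider a constraint not supported inside one of the balls $B(x',\rho/2)$. It is close to at most one edge $e_0$ of $L'$. By (4.2), $\xi$ is a sum of products of the $F'_g(e)$ with $e\ne e_0$, applied to code vectors. The constraint commutes with the corresponding operators $U^{-1}F'_g(e)U$ and fixes $U^{-1}\CC=\CC$. So it fixes $U^{-1}\xi$, as required.

Now compress $\tF_g(xy)$ to $\HH_L\otimes\KK$. The compression is diagonal in $h$, since $\tF$ commutes with $F$. By Claim 4.2, it acts on $\ket h_L\otimes\KK$ as an operator
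$$E_g(xy,t)\in\End(\KK_x\otimes\KK_y)$$
that depends only on $t=h(xy)$. We next find subspaces of the $\KK_x$ on which no compression is needed.

For a neighbor $z$ of $x$ and an element $t\in G$, let $\SSS(x,z,t)\subset\KK_x$ be the smallest subspace such that
$$E_g(xz,t)(k_x\otimes k_z)\in\SSS(x,z,t)\otimes\KK_z\qquad\text{for all }g.$$
Given a triangle $xzw$ and elements $t,t'$, choose $h$ with $h(xz)=t$ and $h(xw)=t'$. By Claim 4.4,
$$\tF_g(xz)\ket{h,k}=\sum_{g_1g_2=g}\tF_{g_2}(wz)\tF_{g_1}(xw)\ket{h,k}.$$
Since $\tF(wz)$ does not act on $\KK_x$, we get $\SSS(x,z,t)\subset\SSS(x,w,t')$. The link of $x$ is connected, so all these subspaces are equal. Call the common subspace $\SSS_x$. It contains $k_x$, because the $E_g$ sum to 1.

In the same way, (4.2) rewrites any $\Pi\ket{h,k}$ as a sum of terms in which only the first projection applied involves an edge at $x$. So every $\Pi\ket{h,k}$ lies in
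$$\mathcal N=\HH_L\otimes\bigotimes_x\SSS_x.$$

\noindent CLAIM 4.5: The projections $\tF$ preserve $\mathcal N$ and satisfy (4.2) on all of $\mathcal N$.

Let $\sigma$ be an edge or a triangle of $L$. Choose distinct vertices $w_x\notin\sigma$, one adjacent to each $x\in\sigma$. This is possible because every vertex has at least five neighbors. The space
$$\mathcal N_\sigma=\HH_L\otimes\bigotimes_{x\in\sigma}\SSS_x\otimes\bigotimes_{z\notin\sigma}\KK_z$$
is spanned by the vectors
$$O\prod_{x\in\sigma}\tF_{g_x}(xw_x)\ket{h,k},$$
where $O$ is an arbitrary operator on the $\KK_z$ with $z\notin\sigma$. For $e\subset\sigma$, the projection $\tF_g(e)$ commutes with $O$. Hence it preserves $\mathcal N_\sigma$, and if $\sigma$ is a triangle then (4.2) holds on $\mathcal N_\sigma$. Since $\tF_g(e)$ also commutes with the projections onto the $\SSS_z$ for $z\notin e$, it preserves $\mathcal N$.

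\subsection{Simultaneous Diagonalization}

Restrict the $E_g(xy,t)$ to $\SSS_x\otimes\SSS_y$. By Claim 4.5, for fixed $xy$ and $t$ they are orthogonal projections with sum 1. On any triangle, the operators for the three edges commute and satisfy (4.2), whenever the three values of $t$ form a cocycle.

A \emph{slice} of $E_g(xz,t)$ is the operator on $\SSS_x$ obtained by taking a matrix element in $\SSS_z$. Let $\mathfrak A(x,z,t)$ be the $*$-algebra generated by the slices, for all $g$. Consider a triangle $xzw$. The algebras $\mathfrak A(x,z,t)$ and $\mathfrak A(x,w,t')$ commute, because they come from commuting operators that share only the factor $\SSS_x$. On the other hand, (4.2) shows that the first is contained in the second. So all these algebras are equal to one \emph{commutative} algebra $\mathfrak A_x$.

By the definition of $\SSS_x$, the vector $k_x$ is cyclic for $\mathfrak A_x$. Thus $\SSS_x$ has an orthonormal basis $\ket\theta$ of joint eigenvectors, with distinct characters, such that
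$$k_x=\sum_\theta\sqrt{p_x(\theta)}\,\ket\theta,\qquad p_x(\theta)>0.$$
Each $E_g(xy,t)$ lies in $\mathfrak A_x\otimes\mathfrak A_y$. So on the basis vector $\ket h_L\otimes\bigotimes\ket{\theta_x}$ of $\mathcal N$, the transported holonomy along $xy$ has a definite value $m_{xy}(\theta_x,h(xy),\theta_y)\in G$. Reversing an edge inverts this value, and
\begin{equation}
m_{xy}(\theta,t,\theta')\,m_{yz}(\theta',t',\theta'')=m_{xz}(\theta,tt',\theta'')
\end{equation}
for every triangle and all values of the arguments.

Choose a basis vector $\ket{o_x}$ in each $\SSS_x$. By (4.4) and the connectedness of the link of $x$, the element
$$m_{xz}(\theta,st,\theta'')\,m_{xz}(o_x,t,\theta'')^{-1}$$
is independent of $z$, $t$ and $\theta''$. Write $\beta_x(\theta)$ for its value when $s=1$, and $\alpha_x(s)$ for its value when $\theta=o_x$. Then $\alpha_x\colon G\to G$ is a homomorphism. With $c_{xy}=m_{xy}(o_x,1,o_y)$, we obtain
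\begin{equation}
m_{xy}(\theta,t,\theta')=\beta_x(\theta)\,\alpha_x(t)\,c_{xy}\,\beta_y(\theta')^{-1},
\qquad\alpha_x(t)\,c_{xy}=c_{xy}\,\alpha_y(t).
\end{equation}
The function $\beta_x$ is injective, because the slices generate $\mathfrak A_x$ and are functions of $\beta_x$.

\subsection{The Automorphism}

Step 1: We show that $\beta_x$ is a bijection onto $G$ and that $p_x$ is constant. Let $\widetilde T_g$ be the conjugate by $U_1$ of the gauge transformation by $g$ at $\hat x'$. It commutes with the projections $F$, and with the operators on $\KK_z$ for $z\ne x$. It fixes $\CC\otimes k$, and hence fixes each $\ket{h,k}$. Also
$$\widetilde T_g\tF_{g_1}(xz)=\tF_{gg_1}(xz)\widetilde T_g.$$
Let $Q_z$ be the projection of $\KK_z$ onto $\ket{o_z}$. It follows that the norm of $Q_z\tF_{g_1}(xz)\ket{h,k}$ is independent of $g_1$. By (4.5), the square of this norm is $p_z(o_z)p_x(\theta)$, where
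$$\beta_x(\theta)\,\alpha_x(h(xz))\,c_{xz}=g_1,$$
and it is zero if there is no such $\theta$. This gives both assertions.

Step 2: We show that $\alpha_x$ is onto. Take an edge $e=xy$ and a nonzero $\psi\in\CC$. Let $Q$ be the product of $Q_y$ with the projection of $\KK_x$ onto the span of the $\ket\theta$ with $\beta_x(\theta)\in\alpha_x(G)$. In the nonzero vector $QU_1(\psi\otimes\ket1)$, the transported holonomy along $e$ takes values only in the coset $\alpha_x(G)c_{xy}$. Equivalently, the holonomy along $\hat e'$ takes values only in this coset in the vector
$$\xi=O(\psi\otimes\ket1),\qquad O=U_1^{-1}QU_1.$$
The operator $O$ is supported within $2\delta+r$ of $\{x,y\}$. We will see that this forces every value of the holonomy to occur.

Choose a connected graph $\Gamma$ in the shell $B(x,9\delta)-B(x,3\delta)$ that contains all the edges crossing the sphere of radius $6\delta$. By our choice of $\delta$, we can also require that $\Gamma$ contain the part of $\hat e'$ from its first crossing to its last. Fix a vertex $u_0\in\Gamma$ outside the sphere.

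Let $G$ act on connections as follows. If $A$ is not pure gauge on $\Gamma$, it is fixed. Otherwise write $A(uv)=t(u)^{-1}t(v)$ on $\Gamma$, with $t(u_0)=1$, and replace $t(u)$ by $gt(u)$ at the vertices inside the sphere. Only the crossing edges change. This action is supported in the shell, so it commutes with $O$. It sends each flat connection to a gauge equivalent one, so it fixes $\psi$. Hence it fixes $\xi$.

Every connection occurring in $\xi$ is flat near the shell, and so is pure gauge on $\Gamma$. On its orbit, the holonomy along $\hat e'$ has the form $g_1g^{-1}g_2$, with $g_1$ and $g_2$ fixed, and this takes every value. Thus $\alpha_x(G)=G$.

Step 3: By (4.5), the automorphisms $\alpha_x$ are all conjugate to a single $\alpha$, say $\alpha_x(t)=\gamma_x\alpha(t)\gamma_x^{-1}$. Replace $\beta_x$ by $\beta_x\gamma_x$ and $c_{xy}$ by $\gamma_x^{-1}c_{xy}\gamma_y$. Now (4.5) holds with every $\alpha_x=\alpha$. So $c_{xy}$ is central, and by (4.4) it is a cocycle.

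Put $H(h)=\alpha(h)c$. This is a bijection of $Z^1(L)$, and $H(b\cdot h)=\alpha(b)\cdot H(h)$. Label the basis of $\SSS_x$ by $\beta_x\in G$. We can summarize as follows.

\noindent RESULT 4.6: On the basis vector $\ket h_L\otimes\ket\beta$ of $\mathcal N$, the transported holonomies form the cocycle $\beta\cdot H(h)$. The vector $k$ is the normalized sum of all the $\ket\beta$.

\subsection{Completion of the Proof of Claim 4.1}

In the vector
\begin{equation}
U_1(\ket{[H(h)]}\otimes\ket1)=U^{-1}\ket{[H(h)]}\otimes k,
\end{equation}
the transported holonomies lie in the class $[H(h)]$. By Result 4.6, $U^{-1}\ket{[H(h)]}$ is therefore a multiple of $\ket{[h]}$. Call the multiple $\lambda([h])^{-1}$. This proves the first assertion of Claim 4.1.

Apply to (4.6) the projection onto the transported holonomy $H(h)$, and normalize. If $L$ has $N$ vertices, we get
$$U_1(\ket{H(h)}_{L'}\otimes\ket1)=\lambda([h])^{-1}|G|^{-N/2}\sum_\beta\ket{\alpha^{-1}(\beta^{-1})\cdot h}_L\otimes\ket\beta.$$
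Follow $U_1$ by the gauge transformation $\alpha^{-1}(\beta_x)$ at each frame $\hat x$, controlled by the ancilla $\KK_x$, and taken to be trivial on the orthogonal complement of $\SSS_x$. The result is a unitary $U_2$ of range at most $7\delta$, with
\begin{equation}
U_2(\ket{H(h)}_{L'}\otimes\ket1)=\lambda([h])^{-1}\ket h_L\otimes k.
\end{equation}

It remains to turn $\ket h_L$ into a product vector. Add an ancilla $\mathbb C[G]$ at every vertex $u$ of $T$, with preferred vector $\ket1$. For $x=\varphi(u)$, choose an edge path close to $D_x$ from $\hat x$ to $u$, constant if $u=\hat x$. Its image under $\varphi$ is a loop in the star of $x$. So if $b=1$ at the frames, the holonomy of $b\cdot\hat h$ along this path is $b(u)^{-1}$.

Let $Y_L$ be the following circuit of depth two. The first layer multiplies each vertex ancilla by the holonomy along its path. The second performs at each vertex the gauge transformation recorded in its ancilla. Then $Y_L$ has range at most $3\epsilon$, and
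$$Y_L(\ket h_L\otimes\ket1)=\ket{\hat h}\otimes\Omega_L.$$
Here $\Omega_L$ is the product vector equal to $\ket1$ at the frames and to the uniform superposition at the other vertices. Define $Y_{L'}$ and $\Omega_{L'}$ in the same way.

Let $R\ket A=\ket{\alpha(A)\hat c}$, a unitary of range zero. By (4.7), the unitary $Y_LU_2Y_{L'}^{-1}R$ sends
$$\ket{\hat h}\otimes\Omega_{L'}\otimes\ket1\longmapsto\lambda([h])^{-1}\ket{\hat h}\otimes\Omega_L\otimes k.$$
Follow it by unitaries on single ancillas that return $\Omega_L\otimes k$ to $\Omega=\Omega_{L'}\otimes\ket1$. The inverse of the result is the required $V$. Claim 4.1 is proved.

\section{Proof of the Main Claim}

Fix a smooth triangulation $K$ of $M$, and let $\epsilon_0$ be given by Claim 3.1. Choose $\epsilon$ very small compared with $\epsilon_0$ and $K$. Let $L$ and $r_1$ be given by Claim 4.1, and take $r\le r_1$ with $r<\epsilon$. These choices depend only on $M$ and $G$. Let $U$ be a logical gate of range $r$, and obtain $\alpha$, $c$, $\lambda$, $V$ and $\Omega$ from Claim 4.1.

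Pull a cocycle $a\in Z^1(K)$ back to $L$, and then to $T$, by the simplicial approximations of \S1.3. Call the result $\tilde a$. Its value on an edge $l$ of $T$ is 1 unless $l$ maps onto an edge $e$ of $K$. In that case the value is $a(e)^{\pm1}$, and $l$ lies near the dual 2-cell $D_e$.

Let $X_l(a)$ be left multiplication by $\tilde a(l)$ on the edge $l$, and put $X_a=\prod_lX_l(a)$. Define
$$W_a=X_a^{-1}VX_aV^{-1}=\prod_lX_l(a)^{-1}\cdot\prod_l\big(VX_l(a)V^{-1}\big),$$
where the products may be restricted to the edges $l$ that map onto edges of $K$. Each product is a layer of commuting factors. Label the two factors belonging to $l$ by the corresponding edge $e$. If $\epsilon$ was chosen small enough, this is a family of level 2, depth 2 and size at most $\epsilon_0$.

Let $\Omega_0$ be the tensor product of the trivial connection with $\Omega$. This is a product vector, and $X_a\Omega_0=\ket{\tilde a}\otimes\Omega$. By (4.1),
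$$W_a\Omega_0=\frac{\lambda([a])}{\lambda([1])}\,\Omega_0.$$
Write this eigenvalue as $e^{2\pi if(a)}$. By Claim 3.1, $f$ is local. It depends only on the class of $a$, so Claim 2.1 gives $f(a)=\int\omega(a)$. The constant $\lambda([1])$ can be absorbed by adding to $\omega$ a class pulled back from $M$. Thus $U$ acts on $\CC$ by (1.1). Together with the construction in \S1.1, this proves Claim 1.1(A).

\section{Some Consequences and Examples}

Throughout this Chapter, $r\le r_0$.

\subsection{The Possible Phases}

Let $N=|G|$, or let $N$ be the exponent of $G$ if $G$ is abelian. Then $N$ annihilates the reduced homology of $BG$. By the K\"unneth theorem it annihilates $H_3(M\times BG,M\times pt)$. So we have the following.

\noindent RESULT 6.1: Up to one overall phase, a logical gate permutes the vectors $\ket a$ and multiplies them by $N$th roots of unity. In particular, modulo overall phases, the logical gates induce a finite group of operators on $\CC$.

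Take $G=(\Z/2)^n$, which gives $n$ copies of the qubit toric code, and write $a=(a_1,\dots,a_n)$. Every character of $H_3(M\times BG,M\times pt)$ then comes from a class with $\Z/2$ coefficients. So the phase in (1.1) is a constant times $(-1)^{P(a)}$, where
\begin{equation}
P(a)=\int_M\Big(\sum_{i,j,k}\epsilon_{ijk}\,a_ia_ja_k+\sum_{i,j}\xi_{ij}\,a_ia_j+\sum_i\zeta_i\,a_i\Big),
\end{equation}
with $\epsilon_{ijk}\in\Z/2$, $\xi_{ij}\in H^1(M;\Z/2)$ and $\zeta_i\in H^2(M;\Z/2)$.

In coordinates on $H^1(M;G)$, this is a product of $CCZ$, $CZ$ and $Z$ gates. The automorphism $\alpha$ is a product of CNOT gates, and $c$ is a product of $X$ gates. The bound of [6] allows the gate $\operatorname{diag}(1,i)$, its controlled version, and $\operatorname{diag}(1,e^{\pi i/4})$. We see that none of these occurs in the basis $\ket a$, on any closed 3-manifold and for any $n$. The absence of a boundary matters here, as the codes of [5] show.

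Suppose now that $n=1$ and that $H_1(M;\Z)$ is torsion free. Then $a^2=Sq^1a=0$, so (6.1) is linear in $a$. Also $\alpha$ is trivial. Every logical gate is therefore a Pauli operator.

\subsection{Quadratic Functions}

Let $M=\Sigma\times S^1$, where $\Sigma$ is a closed oriented surface of positive genus, and let $G=\Z/2$. A Spin structure on $\Sigma$ gives a function $Q\colon H^1(\Sigma;\Z/2)\to\Z/2$ with
$$Q(a+b)=Q(a)+Q(b)+\int_\Sigma ab.$$
This is the two-dimensional case of the quadratic functions of [9].

Consider the Clifford operator $\ket a\mapsto(-1)^{Q(a|_\Sigma)}\ket a$. It fixes the logical $Z$ operators. Up to sign, it multiplies the logical $X$ operator on a surface by the logical $Z$ operator on the curve in which that surface meets $\Sigma$. It therefore preserves the supports of logical Pauli operators, and the commutator argument of [6] does not exclude it. But $Q$ is not linear, so by \S6.1 it is not induced by any logical gate.

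It may help to say where Spin bordism would have entered. The Pontrjagin dual of three-dimensional Spin bordism, [10], has two layers beyond ordinary cohomology. They come from the Spin bordism groups in dimensions one and two, and they correspond to the two cases of Claim 3.2. For sites carrying fermions, that Claim would fail, because of vectors of odd parity at a point and Majorana chains along a circle. Additional gates are indeed known for fermionic gauge theories, [3].

\subsection{Higher Dimensions}

In dimensions above three, we have classified only the diagonal circuits. To extend Chapter 3 to general logical gates, one would need a version of Claim 3.2 for vectors concentrated near spheres of dimension two and higher. We do not have such a statement. We have also not treated twisted gauge theories, or unitaries that preserve locality only approximately.

\section*{References}

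\noindent 1. P. Arrighi, V. Nesme and R. Werner, Unitarity plus causality implies localizability, J. Comput. System Sci. 77 (2011) 372--378.

\noindent 2. M. Barkeshli, Y.-A. Chen, P.-S. Hsin and R. Kobayashi, Higher-group symmetry in finite gauge theory and stabilizer codes, SciPost Phys. 16 (2024) 089.

\noindent 3. M. Barkeshli, P.-S. Hsin and R. Kobayashi, Higher-group symmetry of (3+1)D fermionic $\Z_2$ gauge theory: logical CCZ, CS, and T gates from higher symmetry, SciPost Phys. 16 (2024) 122.

\noindent 4. M. Beverland, O. Buerschaper, R. K\"onig, F. Pastawski, J. Preskill and S. Sijher, Protected gates for topological quantum field theories, J. Math. Phys. 57 (2016) 022201.

\noindent 5. H. Bombin and M. A. Martin-Delgado, Topological computation without braiding, Phys. Rev. Lett. 98 (2007) 160502.

\noindent 6. S. Bravyi and R. K\"onig, Classification of topologically protected gates for local stabilizer codes, Phys. Rev. Lett. 110 (2013) 170503.

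\noindent 7. S. Bravyi and M. Vyalyi, Commutative version of the local Hamiltonian problem and common eigenspace problem, Quantum Inf. Comput. 5 (2005) 187--215.

\noindent 8. N. Breuckmann, M. Davydova, J. Eberhardt and N. Tantivasadakarn, Cups and Gates I, arXiv:2410.16250; and, with L. Hallwirth, Cups and Gates II, arXiv:2610.05214.

\noindent 9. G. Brumfiel and J. Morgan, Quadratic Functions of Cocycles and Pin Structures, arXiv:1808.10484.

\noindent 10. G. Brumfiel and J. Morgan, The Pontrjagin Dual of 3-Dimensional Spin Bordism, arXiv:1612.02860.

\noindent 11. S. Doplicher and J. Roberts, Why there is a field algebra with a compact gauge group describing the superselection structure in particle physics, Comm. Math. Phys. 131 (1990) 51--107.

\noindent 12. K. Ehara and J. Haruna, Homological classification of logical diagonal gates in the Clifford hierarchy, arXiv:2611.39364.

\noindent 13. D. Else and C. Nayak, Classifying symmetry-protected topological phases through the anomalous action of the symmetry on the edge, Phys. Rev. B 90 (2014) 235137.

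\noindent 14. P.-S. Hsin, R. Kobayashi and G. Zhu, Classifying logical gates in quantum codes via cohomology operations and symmetry, arXiv:2411.15848.

\noindent 15. A. Kapustin, N. Sopenko and B. Yang, A classification of invertible phases of bosonic quantum lattice systems in one dimension, J. Math. Phys. 62 (2021) 081901.

\noindent 16. A. Kitaev, Fault-tolerant quantum computation by anyons, Ann. Physics 303 (2003) 2--30.

\noindent 17. P. Webster and S. Bartlett, Locality-preserving logical operators in topological stabilizer codes, Phys. Rev. A 97 (2018) 012330.

\noindent 18. H. Xue, Statistics of Abelian topological excitations, Phys. Rev. B 113 (2026) 045143.

\noindent 19. B. Yoshida, Gapped boundaries, group cohomology and fault-tolerant logical gates, Ann. Physics 377 (2017) 387--413.

\end{document}
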